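\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[MP for Parameters of Degree at Most Two]{The Membership Problem for Hypergeometric Sequences with Parameters of Degree at Most Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
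The Membership Problem asks whether a given rational number is a term of a given hypergeometric sequence. We prove that it is decidable whenever the coefficients of the defining recurrence factor over $\QQ$ into linear and quadratic polynomials. There is no restriction on the number of quadratic fields involved or on the relations between them. We also obtain an effective linear lower bound on the Weil height of such sequences, apart from the evident exceptions. The main new ingredient is an upper bound, of the expected order, for the number of primes modulo which two quadratic irrationals from different fields both have small residues.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of rational numbers is \emph{hypergeometric} if the quotient $u_n/u_{n-1}$ is a rational function of $n$. The zeros and poles of this function are the \emph{parameters} of the sequence. The \emph{Membership Problem} (MP) is to decide, given the sequence and a target $t\in\QQ$, whether $u_n=t$ for some $n$.

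Estimates of size settle every instance except those in which $|u_n|$ has a finite non-zero limit. That limit is a quotient of Gamma values, and no method is known for deciding whether it equals $|t|$. Nosan, Pouly, Shirmohammadi and Worrell~\cite{NPSW} avoided this question by looking for large primes in the factorisation of $u_n$. They proved that MP is decidable when all parameters are rational.

In this paper we prove that MP is decidable when \emph{all parameters have degree at most two over $\QQ$} (Theorem~\ref{thm:main}). We show that, unless $u_n$ is a geometric sequence times a rational function, the factorisation of $u_n$ contains $\gg n/\log n$ primes $p\geq n/2$, with computable constants. The proof also allows parameters of higher degree, provided that they can be avoided by restricting $p$ to an arithmetic progression.

The obstacle is cancellation between different quadratic fields. A prime may enter the numerator of $u_n$ through a parameter in one field and the denominator through a parameter in another. Earlier work chooses primes for which this cannot happen, but such primes need not exist. We prove instead that the cancellation is rare.

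\subsection{Related work}

Kenison, Nosan, Shirmohammadi and Worrell~\cite{KNSW} decided MP in two further cases. In the first, the two coefficients of the recurrence have different numbers of roots modulo a suitable prime, as happens when their splitting fields differ. In the second, both are monic integer polynomials that split over a single quadratic field. Kenison~\cite{Ken} used transcendence theory to decide MP and the related Threshold Problem for monic coefficients that split over an imaginary quadratic field. He also obtained results conditional on Schanuel's conjecture.

The closest work is that of Kenison, Konieczny, Luca, Scoones, Shirmohammadi and Worrell~\cite{KKLSSW}. They prove linear growth of the Weil height for parameters of degree at most two, assuming that some prime splits in exactly one of the quadratic fields involved. That bound is non-effective, so it does not decide MP. Their effective bounds concern cases with unequal numbers of roots, as above. We remove the assumption on the fields and make the bound effective. From~\cite{KKLSSW} we take the idea of applying equidistribution of quadratic roots to a parameter whose irrational part is smallest.

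Equidistribution of the roots of one quadratic congruence to prime moduli is due to Duke, Friedlander and Iwaniec~\cite{DFI} and T\'oth~\cite{Toth}. For two congruences, joint equidistribution is known when the modulus runs over all integers~\cite{Zeh} (see also~\cite{KS}), but those methods do not reach primes. Our argument builds on Heath-Brown's work on the prime factors of $n^3+2$~\cite{HB}, which Dartyge~\cite{Dar} and de la Bret\`eche~\cite{Bre} adapted to biquadratic fields (see also~\cite{DM}). These papers estimate exponential sums along lines $\gamma+\ZZ$ in a ring of integers, and succeed for a positive proportion of the lines. We need to reach almost every $\gamma$, and we do so by varying the direction of the line.

\section{The Membership Problem}\label{sec:mp}

An instance of MP consists of $u_0,t\in\QQ$ and a recurrence
\[
g_0(n)u_n=g_1(n)u_{n-1}\qquad(n\geq1),
\]
where $g_0,g_1\in\QQ[x]$ and $g_0$ has no root in $\NN=\{0,1,\dots\}$. The \emph{shift quotient} is $r=g_1/g_0$. If $u_0=0$, or if $g_1$ vanishes at a positive integer, then $u_n=0$ from a computable index on, and MP is a finite search. We exclude these cases from now on. Thus no term is zero and no parameter is a positive integer.

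We write $v_p$ for the $p$-adic valuation. The \emph{Weil height} of a fraction $a/b$ in lowest terms is $h(a/b)=\log\max(|a|,|b|)$.

\subsection{Reduced shift quotients}

Parameters that differ by an integer can be merged, by a standard telescoping argument (compare~\cite{NPSW,KKLSSW}).

\begin{lemma}\label{lem:reduce}
One can compute $c\in\QQ^\times$, a function $R\in\QQ(x)$ with no zero or pole in $\NN$, and $s(x)=\prod_\beta(x-\beta)^{e_\beta}\in\QQ(x)$ such that
\[
u_n=c^nR(n)w_n,\qquad\text{where } w_n=\prod_{k=1}^n s(k).
\]
Here the $e_\beta$ are non-zero integers, and the $\beta$ are parameters, no two of which differ by an integer.
\end{lemma}

\begin{proof}
Group the monic irreducible factors of $r$ into classes under integer shifts. In each class choose $f$ so that the other members are of the form $f(x+j)$ with $j\geq1$. Then $f(x+j)=f(x)S(x)/S(x-1)$, where $S(x)=f(x+1)\cdots f(x+j)$ has no zero in $\NN$. Substitute this into $u_n=u_0\prod_{k\leq n}r(k)$ and telescope. Finally, two roots of the same irreducible polynomial never differ by a non-zero integer.
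\end{proof}

We call the numbers $\beta$ in Lemma~\ref{lem:reduce} \emph{essential}. Their minimal polynomials over $\ZZ$ are the \emph{factors} of $s$. Given coprime integers $a$ and $M\geq 1$, we call the sequence \emph{admissible for $(a,M)$} if, for every prime $p\equiv a\pmod M$:
\begin{itemize}
\item no factor of degree at least three has a root modulo $p$, and
\item some factor of degree at most two has a root modulo $p$.
\end{itemize}
If $s\neq1$ and all parameters have degree at most two, then the sequence is admissible for $(1,M)$. Indeed, we may take for $M$ four times the absolute value of the product of the leading coefficients and discriminants of the factors.

\section{Connection to roots of quadratic congruences}\label{sec:roots}

Throughout the paper, implied constants and the thresholds implicit in the word ``large'' are computable from the data fixed at that point. We write $e(x)=\exp(2\pi ix)$, $\Nm$ for the absolute norm, and $\tau$ for the divisor function.

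We need two facts about residues of quadratic irrationals. The first is an effective form of the theorem of Duke, Friedlander, Iwaniec and T\'oth. Since decidability depends on effectivity, we give a proof along their lines in Appendix~\ref{app}.

\begin{proposition}\label{prop:one}
Let $f\in\ZZ[x]$ be an irreducible quadratic of discriminant $\Delta$. Let $M$ be a positive multiple of $4\Delta$, and let $a$ be coprime to $M$, with $(\frac{\Delta}{p})=1$ for primes $p\equiv a\pmod M$. Let $\xi\in(0,1]$ be rational, and let $I\subseteq[0,1]$ be an interval with rational endpoints. For large $P$ there are at least $\xi|I|P/(\varphi(M)\log P)$ pairs $(p,\nu)$, with $p$ prime and $0\leq\nu<p$, such that
\[
P<p\leq(1+\xi)P,\qquad p\equiv a\ (\mathrm{mod}\ M),\qquad p\mid f(\nu),\qquad \nu/p\in I.
\]
\end{proposition}

The second fact is the main new ingredient. It is proved in Section~\ref{sec:lemmas}.

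\begin{proposition}\label{prop:two}
Let $\theta_1,\theta_2$ be algebraic integers of trace zero that generate distinct quadratic fields, and let $K=\QQ(\theta_1,\theta_2)$. There is a computable constant $C$ such that the following holds for every integer $H\geq1$ and all $P$ large in terms of $H$. At most
\[
\frac{CP}{H^2\log P}
\]
prime ideals $\fp$ of $K$ have prime norm in $(P,2P]$ and are such that $\theta_1$ and $\theta_2$ are both congruent modulo $\fp$ to integers of absolute value at most $P/(4H)$.
\end{proposition}

The proofs use Selberg's sieve~\cite{IK} and the prime number theorem in a fixed arithmetic progression, which is effective~\cite{BMOR}. They also use two forms of Weil's bound~\cite{Weil,IK}:
\begin{enumerate}
\item[(W1)] Kloosterman sums satisfy $|S(m,n;c)|\leq\tau(c)\gcd(m,n,c)^{1/2}c^{1/2}$.
\item[(W2)] If $\psi\in\FF_\ell(x)$ is a polynomial of degree at most one plus $k\geq1$ terms $c_y/(x-y)$, with distinct $y\in\FF_\ell$ and $c_y\neq0$, then $\sum_a e(\psi(a)/\ell)\ll_k\sqrt\ell$. The sum is over the $a\in\FF_\ell$ that are not poles.
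\end{enumerate}

\section{The Main Result}

\subsection{Overview of the proof}

Consider primes $p$ of size about $Ln$, where $L$ is a large constant. A parameter contributes to $v_p(w_n)$ only if it is congruent, modulo a prime above $p$, to an integer in $[1,n]$. By Proposition~\ref{prop:one}, a given quadratic parameter $\alpha$ does so for a proportion $\gg1/L$ of the primes. A suitable choice of $\alpha$ ensures that no other parameter in $\QQ(\alpha)$ contributes at the same time. By Proposition~\ref{prop:two}, parameters from other quadratic fields do so for a proportion $O(1/L^2)$ only. For large $L$, many primes therefore survive.

To prove Proposition~\ref{prop:two}, we represent $\fp$ by a small element $\gamma\in\fp$ and place $\gamma$ on a line $\gamma+\ZZ\delta$. Along this line the normalised residues of $\theta_1$ and $\theta_2$ are, up to a tiny error, periodic functions. Their period is essentially a product $q_1q_2q_3$, with one factor for each quadratic subfield of $K$. It is about the sixth power of the length of the line, so we obtain cancellation only if it factorises well. We use directions $\delta=(j_1+\theta_1)(j_2+\theta_2)$. The point of this choice is that, up to small factors, $q_1$ depends only on $j_2$ and $q_2$ only on $j_1$. The two can therefore be made smooth independently, for almost every $\gamma$.

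\begin{example}
Let $u_0=1$ and
\[
r(x)=\prod_{D\in\{2,3,5,6,10,15,30\}}\frac{x^2-D}{x^2-4D}.
\]
Then $u_n$ converges to $\prod_D\sec(\pi\sqrt D)$. The numerator and denominator of $r$ have equally many roots modulo every prime $p>5$. Each such prime splits in three or in seven of the fields $\QQ(\sqrt D)$. The unconditional results cited above therefore do not apply, whereas Theorem~\ref{thm:main} does.

It still applies if $r$ is multiplied by $(x^3-3x+1)/(x^3-12x+8)$. These cubics have no roots modulo primes $p\equiv2\pmod9$, so the new sequence is admissible for $(65,72)$.
\end{example}

\subsection{Technical Lemmas}\label{sec:lemmas}

We begin with a version of the $q$-analogue of van der Corput's method; compare~\cite[Theorem~2]{HB}.

\begin{lemma}\label{lem:vdc}
Fix $0<\kappa<1/2$ and $k\geq1$, and let $Y$ be large. Let $\ell\in[Y^\kappa,Y^{2-\kappa}]$ be prime, and let $c,x\in\FF_\ell$ with $c\neq0$. For $1\leq j\leq k$, let $\phi_j$ be a function on $\ZZ$ with $|\phi_j|\leq1$ and with a period $m_j\leq Y^{1-\kappa}$ prime to $\ell$. Then, for any interval $I$ of length at most $Y$,
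\[
\sum_{a\in I,\ a+x\neq0\text{ in }\FF_\ell}e\Big(\frac{c(a+x)^{-1}}{\ell}\Big)\prod_{j=1}^k\phi_j(a)\ll Y^{1-\kappa/2^{k+2}}.
\]
\end{lemma}

\begin{proof}
Call the sum $\Sigma$ and write its summand as $\phi_k(a)\Phi(a)$, with $\Phi=0$ at the omitted points. Put $U=\lfloor Y^{\kappa/2}\rfloor<\ell$. Replacing $a$ by $a+m_ku$ and averaging over $1\leq u\leq U$ changes $\Sigma$ by $O(Y^{1-\kappa/2})$. These shifts leave $\phi_k$ unchanged, so the Cauchy--Schwarz inequality removes it:
\[
|\Sigma/Y|^2\ll Y^{-\kappa/2}+\max_{0<|u|<U,\ I'}\ \frac1Y\Big|\sum_{a\in I'}\Phi(a+m_ku)\overline{\Phi(a)}\Big|,
\]
where $I'$ is a translate of $I$. The differenced $\phi_j$ with $j<k$ keep their periods, so we can repeat the step.

After $k$ steps the summand is $e(\psi(a)/\ell)$, outside at most $2^k$ residue classes. Here $\psi$ is the $k$-fold difference of $c/(a+x)$ with respect to shifts $s_1,\dots,s_k$ that are non-zero modulo $\ell$. We may take $0<s_j<\ell$. Up to sign, $\psi(a)=\sum_{y\in\FF_\ell}cn_y/(a+x+y)$, where
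\[
\sum_y n_yT^y\equiv\prod_{j=1}^k(T^{s_j}-1)\pmod{T^\ell-1}\qquad\text{in }\FF_\ell[T].
\]
The product vanishes at $T=1$ to order exactly $k<\ell$, while $T^\ell-1=(T-1)^\ell$. Hence between $1$ and $2^k$ of the $n_y$ are non-zero. By (W2) and completion, the last sum is $\ll Y/\sqrt\ell+\sqrt\ell\log\ell\ll Y^{1-\kappa/2}\log Y$. Undoing the $k$ steps proves the lemma.
\end{proof}

\subsubsection*{Lines and directions}
For the rest of this subsection we are in the setting of Proposition~\ref{prop:two}, with $P$ large. Let $F_1=\QQ(\theta_1)$, $F_2=\QQ(\theta_2)$ and $F_3=\QQ(\theta_1\theta_2)$. Let $\sigma_i$ be the non-trivial automorphism of $K$ that fixes $F_i$. Put
\[
B=P^{1/4},\qquad J=\lfloor(\log P)^2\rfloor,\qquad\eps=10^{-10^6}.
\]
Let $\cB$ be the set of $\gamma\in\OO_K$ whose coordinates in a fixed integral basis are at most $c_0B$ in absolute value. By Minkowski's theorem we can choose $c_0$ so that every ideal of norm at most $2P$ contains a non-zero element of $\cB$. Our set of directions is
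\[
\cD=\{(j_1+\theta_1)(j_2+\theta_2):J<j_1,j_2\leq2J\}.
\]

For $\gamma,\delta\in\OO_K$ define
\[
L_i=\gamma\,\sigma_i(\delta)-\sigma_i(\gamma)\,\delta,\qquad z_1=\theta_2L_1,\quad z_2=\theta_1L_2,\quad z_3=\theta_1L_3.
\]
Then $z_i=z_i(\gamma,\delta)$ lies in $\OO_{F_i}$ and is an alternating $F_i$-bilinear function of $(\gamma,\delta)$. In particular it is constant along the line $\gamma+\ZZ\delta$. For $\delta\neq0$ it vanishes exactly when $\gamma\in F_i\delta$. Put
\[
q_i=|\Nm_{F_i/\QQ}(z_i)|,\qquad Q=q_1q_2q_3.
\]
For $\gamma\in\cB$ and $\delta\in\cD$, the conjugates of $z_i$ are $O(BJ^2)$, so $q_i\leq B^{2+o(1)}$.

For $\rho\in\mathrm{Gal}(K/\QQ)$ write $x_\rho=\rho(\gamma/\delta)$. Then $L_i=\delta\,\sigma_i(\delta)(x_1-x_{\sigma_i})$. Hence, up to a fixed non-zero integer factor,
\begin{equation}\label{eq:qi}
q_i=\big|\Nm\delta\cdot(x_1-x_{\sigma_i})(x_\rho-x_{\rho\sigma_i})\big|\qquad(\rho\neq1,\sigma_i).
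\end{equation}

The next lemma expresses the fact that different directions behave independently.

\begin{lemma}\label{lem:var}
Fix $i$. Let $\cD'$ be a set of at least $J$ non-zero elements of $\OO_K$ with conjugates $O(J^2)$, no two of which have their quotient in $F_i$. Let $c_\fr\in[-1,1]$ be supported on ideals $\fr$ of $\OO_{F_i}$ with $\Nm\fr\leq B^{3/2}$ whose prime factors all have norm at least $B^\eps$. Put $W(z)=\sum_{\fr\mid z}c_\fr$ for $z\neq0$, put $W(0)=0$, and let $\mu=\sum_\fr c_\fr/\Nm\fr$. Then, for all but $O(B^4/J)$ elements $\gamma\in\cB$,
\[
\Big|\frac1{|\cD'|}\sum_{\delta\in\cD'}W(z_i(\gamma,\delta))-\mu\Big|\leq10^{-6}.
\]
\end{lemma}

\begin{proof}
The support condition gives $\sum|c_\fr|/\Nm\fr\ll1$. It also gives $W(z)\ll1$ for the values of $z$ that occur.

Let $\delta\neq\delta'$ lie in $\cD'$. The map $\gamma\mapsto(z,z')=(z_i(\gamma,\delta),z_i(\gamma,\delta'))$ embeds $\OO_K$ in $\OO_{F_i}^2$, with index $E\ll J^{O(1)}$. Let $\fr,\fr'$ satisfy the support condition. Their norms are prime to $E$, so the lattice $\{\gamma:z\in\fr,\ z'\in\fr'\}$ has index $\Nm\fr\,\Nm\fr'$ in $\OO_K$. This lattice contains the preimage of $E\fr\times E\fr'$. An ideal $\fr$ contains two independent vectors of length $O((\Nm\fr)^{1/2})$, so the lattice contains four independent vectors of length $\ll J^{O(1)}B^{3/4}$. It therefore has
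\[
\frac{|\cB|}{\Nm\fr\,\Nm\fr'}\big(1+O(B^{-1/5})\big)
\]
points in $\cB$.

Summing against $c_\fr c_{\fr'}$ shows that the mean of $W(z)W(z')$ over $\cB$ is $\mu^2+O(B^{-1/5})$. Taking $\fr'=(1)$ shows that the mean of $W(z)$ is $\mu+O(B^{-1/5})$. The convention $W(0)=0$ affects these means by $O(B^{-1/2})$ only. Indeed $\sum|c_\fr|\ll B^{3/2}$, each of $z,z'$ vanishes for $O(B^2)$ values of $\gamma$, and both vanish only at $\gamma=0$.

The mean square of the quantity in the lemma is thus $O(1/J)$. Chebyshev's inequality completes the proof.
\end{proof}

Call a pair $(\gamma,\delta)\in\cB\times\cD$ \emph{good} if:
\begin{enumerate}
\item[(G1)] $q_1$ and $q_2$ are at least $B^{6/5}$ and have no prime factor above $B^{0.81}$;
\item[(G2)] $q_3$ is non-zero and has a prime factor in $[B^\eps,B^{0.1}]$;
\item[(G3)] $Q$ is not divisible by any prime power $\ell^v\geq B^\eps$ with $v\geq2$.
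\end{enumerate}
For fixed $\delta$, these conditions depend only on the line $\gamma+\ZZ\delta$.

\begin{lemma}\label{lem:good}
All but $O(P/(\log P)^2)$ elements $\gamma\in\cB$ form a good pair with at least $10^{-6}J^2$ directions $\delta\in\cD$.
\end{lemma}

\begin{proof}
\emph{Condition (G1).} Apply Lemma~\ref{lem:var} with $i=1$ and $\cD'=\{j_2+\theta_2:J<j_2\leq2J\}$. Let $W(z)$ count the unordered pairs of distinct prime ideals that divide $z$ and have norms in $[B^{0.6},B^{0.7}]$. Then $W\leq3$, and by Mertens' theorem $\mu=\frac12(\log\frac76)^2+o(1)>0.011$. So, outside the exceptional set, at least $J/300$ values of $j_2$ have $W(z_1(\gamma,j_2+\theta_2))>0$. For these, the norm of $z_1(\gamma,j_2+\theta_2)$ is at least $B^{6/5}$ in absolute value, and its prime factors are at most $B^{0.8+o(1)}$. By bilinearity,
\[
z_1\big(\gamma,(j_1+\theta_1)(j_2+\theta_2)\big)=(j_1+\theta_1)\,z_1(\gamma,j_2+\theta_2).
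\]
Hence $q_1$ satisfies (G1) for these $j_2$ and \emph{every} $j_1$. Symmetrically, $q_2$ satisfies (G1) for at least $J/300$ values of $j_1$ and every $j_2$. So (G1) holds for at least $J^2/90000$ directions.

\emph{Condition (G2).} We first check that directions with different indices $(j_1,j_2)\neq(j_1',j_2')$ cannot have their quotient in $F_3$. Write the quotient as $y_1y_2$, with $y_i=(j_i+\theta_i)/(j_i'+\theta_i)$. If $\sigma_3$ fixes it, then $y_1/\sigma_3(y_1)=\sigma_3(y_2)/y_2$ is a rational number of norm one, so it equals $\pm1$. The value $-1$ forces $j_1j_1'=\theta_1^2$, which is impossible for large $J$. The value $1$ makes $y_1$ and $y_2$ rational, so that the indices agree.

Let $\omega(z)$ count the prime ideals $\mathfrak l\mid z$ of $F_3$ with norm in $[B^\eps,B^{0.1}]$. Let $A=\sum1/\Nm\mathfrak l$, summed over all prime ideals in that range. Our choice of $\eps$ gives $A>10^6$. Apply Lemma~\ref{lem:var} with $i=3$, $\cD'=\cD$ and $W=(1-\omega/A)^2$. Expanding the square shows that $W$ has the required form, with $\mu\leq1/A$. So, outside the exceptional set, at most $2\cdot10^{-6}J^2$ directions have $z_3\neq0$ and $\omega(z_3)=0$. We also discard the $O(J^2B^2)$ elements $\gamma$ for which $z_3=0$ in some direction. If $\omega(z_3)>0$ and (G3) holds, then the prime ideal in question has prime norm, and (G2) follows.

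\emph{Condition (G3).} Fix $\delta$. Suppose that (G1) holds and $q_3\neq0$, but that (G3) fails at $\ell$. By considering the $q_i$ with the largest $\ell$-adic valuation, we see that one of two cases occurs.

In the first case, $\ell^v$ exactly divides some $q_i$, with $v\geq2$ and $\ell^v\geq B^{\eps/3}$. Then $z_i$ lies in one of at most $v+1$ ideals of norm $\ell^v$. Each of these has $O(B^2J^4/\ell^v)$ non-zero elements with conjugates $O(BJ^2)$, and each value of $z_i$ comes from $O(B^2)$ elements $\gamma$. Summing over $\ell^v$ gives $O(J^4B^{4-\eps/9})$ elements.

In the second case, $\ell\geq B^{\eps/3}$ divides two of the $q_i$. Then $\ell\leq B^{0.81}$ by (G1). Modulo a prime of $K$ above $\ell$, the four $x_\rho$ are independent linear forms in the coordinates of $\gamma$. By~\eqref{eq:qi}, $\gamma$ satisfies one of four systems of two independent linear equations, so it lies in $O(\ell^2)$ classes modulo $\ell$. This gives $O(\sum_\ell B^4/\ell^2)=O(B^{4-\eps/3})$ elements.

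We discard all these $\gamma$, for all $J^2$ directions. Since $1/90000-2\cdot10^{-6}>10^{-6}$, the lemma follows.
\end{proof}

\subsubsection*{Residues along a line}
Fix a non-zero integer $m=O(1)$. Given a good pair $(\gamma,\delta)$, let $S$ be the set of primes dividing $mQ$. Call $\gamma$ \emph{regular} (for $\delta$) if $v_\ell(\Nm\gamma)=v_\ell(m)$ for all $\ell\in S$. Here the norm of an element is taken with its sign.

For $y\in\QQ$, let $\{y\}_\ell\in\ZZ[1/\ell]/\ZZ$ be the $\ell$-adic fractional part of $y$, so that $y\equiv\sum_\ell\{y\}_\ell\pmod1$. For $\theta\in\OO_K$ and regular $\gamma$, define
\[
T_\theta(\gamma)=\mathrm{Tr}_{K/\QQ}\Big(\frac{m\,\theta\,\delta^3}{\gamma L_1L_2L_3}\Big),\qquad X_\theta(\gamma)=\sum_{\ell\in S}\{T_\theta(\gamma)\}_\ell\in\QQ/\ZZ.
\]
Both are additive in $\theta$.

\begin{lemma}\label{lem:residue}
Let $(\gamma,\delta)$ be good. Suppose that $\gamma$ lies in an ideal $\fp$ of prime norm $p>P$, and that $\Nm\gamma=mp$. Then $\gamma$ is regular. If $\theta\equiv k\pmod\fp$ with $k\in\ZZ$, then
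\[
X_\theta(\gamma)\equiv k/p+O_\theta(B^{-1/3})\pmod1.
\]
\end{lemma}

\begin{proof}
The primes in $S$ are at most $B^{2+o(1)}<p$, so $\gamma$ is regular. Each $L_i$ divides $q_i$, so only $p$ and the primes of $S$ can divide the denominator of $T_\theta(\gamma)$.

At $\fp$, the element $\gamma$ has valuation one, while its other conjugates and all conjugates of the $L_i$ are units. So only the identity term of the trace can fail to be $\fp$-integral. Since $L_i\equiv-\delta\,\sigma_i(\gamma)\pmod\fp$, we have
\[
\gamma L_1L_2L_3\equiv-\delta^3mp\pmod{\fp^2}.
\]
Thus $\{T_\theta(\gamma)\}_p=-k/p$, and $X_\theta(\gamma)\equiv k/p+T_\theta(\gamma)\pmod 1$.

It remains to bound $T_\theta(\gamma)$. Every conjugate of $\gamma$ is $\gg B$ in absolute value, because all are $O(B)$ and their product is at least $B^4$. Likewise every conjugate of $L_i$ is $\gg q_i/(BJ^2)$. By (G1) we have $Q\geq B^{12/5}$, and so $T_\theta(\gamma)\ll_\theta J^{12}B^{-2/5}$.
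\end{proof}

Put $\eta=\eps/2^{24}$.

\begin{lemma}\label{lem:line}
Let $(\gamma,\delta)$ be good, and let $\fd$ be an ideal of $\OO_K$ with $\Nm\fd<B^\eps$. Let $\theta=h_1\theta_1+h_2\theta_2$, where $h_1,h_2$ are integers, not both zero, with $|h_i|<H$. If $P$ is large in terms of $H$, then
\[
\sum_{\gamma'}e(X_\theta(\gamma'))\ll B^{1-\eta},
\]
where $\gamma'$ runs over the regular points of $(\gamma+\ZZ\delta)\cap\cB\cap\fd$.
\end{lemma}

\begin{proof}
Write $\gamma'=\gamma+a\delta$, where $a$ runs over an interval of length $O(B)$. For $\ell\in S$, let $\phi_\ell(a)=e(\{T_\theta(\gamma')\}_\ell)$ if $v_\ell(\Nm\gamma')=v_\ell(m)$, and let $\phi_\ell(a)=0$ otherwise. The summand is the product of the $\phi_\ell(a)$ and the indicator function of $\gamma'\in\fd$. The latter has period $\Nm\fd$.

\emph{Periods.} Let $u=v_\ell(m)$ and $v=v_\ell(Q)$. Whether $v_\ell(\Nm\gamma')=u$ depends only on $a$ modulo $\ell^{u+1}$. When it holds, the element
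\[
m/\gamma'=(m/\Nm\gamma')\,\sigma_1(\gamma')\sigma_2(\gamma')\sigma_3(\gamma')
\]
is $\ell$-integral, and it is determined modulo $\ell^v$ by $a$ modulo $\ell^{u+v}$. Since $Q/(L_1L_2L_3)$ is integral and independent of $a$, the $\ell$-part of $m^2Q$ is a period of $\phi_\ell$.

Let $\ell_0$ be the largest prime factor of $q_3$. By (G2) and (G3), it divides $Q$ exactly once and satisfies $B^\eps\leq\ell_0\leq B^{2-\eps/2}$. Any other prime factor $\ell>B^{0.1}$ of $q_3$ satisfies $\ell^2B^\eps\leq q_3$. Together with (G1) and (G3), this shows that every prime power dividing $m^2Q/\ell_0$ is at most $B^{1-\eps/3}$.

Now merge two of the functions $\phi_\ell$, $\ell\neq\ell_0$, whenever both have period at most $B^{1/3}$, and repeat. Since $m^2Q\leq B^{6+o(1)}$, at most $19$ functions remain. Each has a period that is at most $B^{1-\eps/3}$ and prime to $\ell_0$.

\emph{The prime $\ell_0$.} In terms of $x_\rho=\rho(\gamma/\delta)$ we have
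\[
T_\theta(\gamma')=\frac{m}{\Nm\delta}\sum_\rho\frac{\rho(\theta)}{(a+x_\rho)\prod_{\rho'\neq\rho}(x_\rho-x_{\rho'})}.
\]
Work at a prime of $K$ above $\ell_0$. Since $P$ is large, this prime is unramified, and $m$ and the conjugates of $\delta$ and $2\theta$ are units there. By~\eqref{eq:qi}, exactly one of the six differences of the $x_\rho$ is a non-unit. It has valuation one and is of the form $x_\rho-x_{\rho\sigma_3}$.

We have $\ell_0\nmid\Nm\gamma'$ for all $a$ outside at most four classes modulo $\ell_0$, one of which is that of $-x_\rho$ if it lies in $\FF_{\ell_0}$. For such $a$, only the terms $\rho$ and $\rho\sigma_3$ are non-integral. Since $\sigma_3(\theta)=-\theta$, they combine to give
\[
\ell_0T_\theta(\gamma')\equiv\frac{c}{a+x_\rho},\qquad c=\frac m{\Nm\delta}\cdot\frac{\ell_0}{x_\rho-x_{\rho\sigma_3}}\cdot\frac{2\rho(\theta)}{\prod_{\rho'\neq\rho,\rho\sigma_3}(x_\rho-x_{\rho'})}
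\]
in the residue field. Here $c$ is a unit independent of $a$. The left side is rational, so comparing two values of $a$ shows that $c$ and $x_\rho$ reduce to elements of $\FF_{\ell_0}$. Hence $\phi_{\ell_0}(a)=e(c(a+x_\rho)^{-1}/\ell_0)$ outside at most four residue classes, which contribute $O(B/\ell_0+1)$.

Lemma~\ref{lem:vdc} now applies, with $Y\asymp B$, $\kappa=\eps/4$ and $k=20$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
For each $\fp$ to be counted, choose a non-zero $\gamma\in\fp\cap\cB$. Then $\Nm\gamma=m\Nm\fp$ with $m=O(1)$, and $\gamma$ determines $\fp$. Fix $m$. Let $Z$ be the number of chosen $\gamma$ with this value of $m$ that are not exceptional in Lemma~\ref{lem:good}. It suffices to show that $Z\ll P/(H^2\log P)$.

Put $D=B^{\eta/4}$. Selberg's sieve gives real weights $\lambda_\fd$, supported on squarefree ideals of $\OO_K$ that are prime to $m$ and have norm at most $D$, such that
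\[
\lambda_{(1)}=1,\qquad|\lambda_\fd|\leq1,\qquad\sum_{\fd,\fd'}\frac{\lambda_\fd\lambda_{\fd'}}{\Nm(\fd\cap\fd')}\ll\frac1{\log D}.
\]
Let $\Omega(\gamma)=(\sum_{\fd\mid\gamma}\lambda_\fd)^2$. Then $\Omega(\gamma)=1$ for each chosen $\gamma$. An ideal $\fd$ has $|\cB|/\Nm\fd+O(B^3)$ points in $\cB$, and so
\[
\sum_{\gamma\in\cB}\Omega(\gamma)\ll B^4/\log D+D^2B^3\ll P/\log P.
\]

Next consider the normalised Fej\'er kernel
\[
\Psi(x)=\Big(\frac{\sin\pi Hx}{H\sin\pi x}\Big)^2=\frac1H\sum_{|h|<H}\Big(1-\frac{|h|}H\Big)e(hx).
\]
It is non-negative, and it exceeds $1/3$ within distance $1/(2H)$ of an integer. By Lemmas~\ref{lem:good} and~\ref{lem:residue},
\[
J^2Z\ll\sum_{\delta\in\cD}\ \sum_{\substack{\gamma\in\cB\text{ regular}\\(\gamma,\delta)\text{ good}}}\Omega(\gamma)\,\Psi(X_{\theta_1}(\gamma))\,\Psi(X_{\theta_2}(\gamma)).
\]
Expand both kernels. The constant term contributes $O(J^2P/(H^2\log P))$. The other Fourier coefficients have sum at most one. For each of them, expand $\Omega$ into $O(D^2)$ terms and split the sum over $\gamma$ into lines. In each direction $O(B^3J^2)$ lines meet $\cB$, so by Lemma~\ref{lem:line} the total contribution is
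\[
\ll J^2\cdot D^2\cdot B^3J^2\cdot B^{1-\eta}=J^4B^{4-\eta/2}.
\]
This is smaller than the first contribution once $P$ is large in terms of $H$.
\end{proof}

\subsection{The Main Theorem}

\begin{proposition}\label{prop:primes}
Given a sequence that is admissible for $(a,M)$, one can compute $\kappa>0$ and $N$ such that, for every $n\geq N$, at least $\kappa n/\log n$ primes $p\geq n/2$ satisfy $v_p(u_n)\neq0$.
\end{proposition}

\begin{proof}
The numerators and denominators of $c$ and $R(n)$ in Lemma~\ref{lem:reduce} have $O(1)$ prime factors $p\geq n/2$. So it is enough to prove the statement for $w_n$.

Choose an integer $b\geq1$ such that $b\beta$ is an algebraic integer for every essential $\beta$. Passing to a subprogression, we may assume that $M$ is divisible by $b$ and by four times the discriminant of each quadratic factor. Each quadratic factor then splits either modulo all large primes $p\equiv a\pmod M$ or modulo none. We consider only such primes. For any extension $v$ of $v_p$ to $\overline\QQ$,
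\begin{equation}\label{eq:val}
v_p(w_n)=\sum_\beta e_\beta\sum_{l=1}^nv(l-\beta),
\end{equation}
and every $v(l-\beta)$ is non-negative. Say that $\beta$ is \emph{hit} if $v(l-\beta)>0$ for some $1\leq l\leq n$. If exactly one essential parameter is hit, then $v_p(w_n)\neq0$. By admissibility, parameters of degree at least three are never hit.

\emph{Case 1: no quadratic factor splits.} Only rational parameters can be hit, and by admissibility there is at least one. We argue as in~\cite{NPSW}. For each essential rational $\beta$, define $j_\beta\in\{1,\dots,b\}$ by $j_\beta a\equiv-b\beta\pmod b$. These numbers are distinct, because no two $\beta$ differ by an integer. For large $p$, the least positive integer congruent to $\beta$ modulo $p$ is $\beta+j_\beta p/b$.

Let $j$ be the least of the $j_\beta$. If $n$ is large and
\[
(j+\tfrac13)p/b\leq n\leq(j+\tfrac23)p/b,
\]
then exactly one parameter is hit. There are $\gg n/\log n$ such primes $p\equiv a\pmod M$, and all of them exceed $n/2$.

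\emph{Case 2: some quadratic factor splits.} Let $F$ be its splitting field, and denote conjugation in a quadratic field by a dash. Among the essential parameters in $F\setminus\QQ$, choose $\alpha$ with $|\alpha-\alpha'|$ minimal. Every essential $\beta\in F$ can be written as
\[
\beta=\lambda_\beta\alpha+\mu_\beta,\qquad\lambda_\beta,\mu_\beta\in\QQ,
\]
where $\lambda_\beta=0$ or $|\lambda_\beta|\geq1$. Choose a rational $y\in(0,1)$ such that $y\lambda_\beta>1$ whenever $\lambda_\beta>1$. Choose a rational $\xi\in(0,1]$ with $y(1+\xi)<1$.

Let $H$ be a large integer, to be fixed below, and put $L=12bH$ and $P=Ln$. Apply Proposition~\ref{prop:one} to the minimal polynomial $f$ of $\alpha$, with $I=[y/L,\,1/((1+\xi)L)]$. For $n$ large in terms of $H$, it gives at least
\begin{equation}\label{eq:many}
\frac{c_1P}{H\log P}
\end{equation}
pairs $(p,\nu)$ with $P<p\leq2P$, $p\mid f(\nu)$ and $yn<\nu\leq n$. The constant $c_1>0$ does not depend on $H$. For each pair, choose $v$ so that $v(\nu-\alpha)>0$. Thus $\alpha$ is hit.

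Suppose that an essential $\beta\in F$ is hit at $l$. Then the rational number $l-\lambda_\beta\nu-\mu_\beta$ has positive $p$-adic valuation. It has bounded denominator and is $O(n)$, with constants independent of $H$. As $p>Ln$, it must vanish if $H$ is large enough. So $l=\lambda_\beta\nu+\mu_\beta$, and for large $n$ we can exclude all values of $\lambda_\beta$ but one:
\begin{itemize}
\item if $\lambda_\beta=0$, then $\beta=l$ is a positive integer;
\item if $\lambda_\beta\leq-1$, then $l<0$;
\item if $\lambda_\beta>1$, then $l>n$.
\end{itemize}
Hence $\lambda_\beta=1$. Then $\beta-\alpha=l-\nu$ is an integer, so $\beta=\alpha$.

Suppose next that a quadratic parameter $\beta\notin F$ is hit at $l$. Let $\fp$ be the prime of $K=\QQ(\alpha,\beta)$ defined by $v$. Both $\alpha$ and $\beta$ are congruent to integers modulo $\fp$, so $\fp$ has norm $p$ when $p$ is large. Moreover $\fp$ determines $(p,\nu)$. Put $\theta_1=b(\alpha-\alpha')$ and $\theta_2=b(\beta-\beta')$. Modulo $\fp$, these are congruent to the integers $b(2\nu-\alpha-\alpha')$ and $b(2l-\beta-\beta')$. For large $n$, both are at most $3bn=P/(4H)$ in absolute value.

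By Proposition~\ref{prop:two}, summed over $\beta$, this happens for at most $c_2P/(H^2\log P)$ pairs, where $c_2$ does not depend on $H$. Fix $H\geq2c_2/c_1$, large enough also for the previous step. Then $\alpha$ is the only parameter hit for at least half of the number of pairs in~\eqref{eq:many}. Each prime occurs in at most two pairs, and the proposition follows.
\end{proof}

\begin{theorem}\label{thm:main}
The Membership Problem is decidable for hypergeometric sequences whose parameters have degree at most two over $\QQ$. It is also decidable for sequences given with a pair $(a,M)$ for which they are admissible.

In both cases, suppose that the sequence is not eventually zero and is not of the form $(\pm1)^nR(n)$ with $R\in\QQ(x)$. Then one can compute $\kappa>0$ and $N$ such that $h(u_n)\geq\kappa n$ for all $n\geq N$.
\end{theorem}

\begin{proof}
Sequences that are eventually zero were dealt with in Section~\ref{sec:mp}. For the others, apply Lemma~\ref{lem:reduce}.

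If $s\neq1$, the sequence is admissible for a known pair. The height bound then follows from Proposition~\ref{prop:primes} and the inequality $2h(u_n)\geq\sum_p|v_p(u_n)|\log p$. If $s=1$ and $c\neq\pm1$, it follows from $h(u_n)\geq n\,h(c)-O(\log n)$. In both situations $u_n\neq t$ for $n>\max(N,h(t)/\kappa)$, and the remaining indices can be checked one by one.

If $s=1$ and $c=\pm1$, then $u_n=(\pm1)^nR(n)$. For each parity of $n$, the equation $u_n=t$ is a polynomial equation in $n$, which can be solved in $\NN$.
\end{proof}

\section{Discussion}

Parameters of degree at most two are preserved by termwise quotients. So Theorem~\ref{thm:main} also decides whether two such sequences agree at some index, or whether their sum has a zero term. The constants in the proof are far too large for practical use, and the argument says nothing about the Threshold Problem.

The Membership Problem for arbitrary parameters remains open. For example, the shift quotient $(x^3-2)/(x^3-16)$ is not covered by Theorem~\ref{thm:main}. Our method would need two further inputs. One is an analogue of Proposition~\ref{prop:one} in degree at least three, which is a well-known open problem. The other is a substitute for the quadratic subfields that allowed us to treat $q_1$ and $q_2$ separately in Lemma~\ref{lem:good}.

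\appendix

\section{Proof of Proposition~\ref{prop:one}}\label{app}

The use of Poincar\'e series, the bilinear estimate and the sieve follow~\cite{DFI}. The partition of unity for $\Delta>0$ is from~\cite{Toth}; see also~\cite{Ngo}. We give the details to show that all constants are computable. Notation is local to this appendix.

Write $f=a_2x^2+a_1x+a_0$ with $a_2>0$, and put
\[
\rho_h(n)=\sum_{\nu\bmod n,\ n\mid f(\nu)}e(h\nu/n).
\]
Then $|\rho_h(n)|\leq\rho_0(n)\ll\tau(n)$. Let $V$ be a real $C^2$ function supported in $[1,2]$.

\begin{lemma}\label{lem:linear}
For $\epsilon>0$, $1\leq|h|\leq X$, $d\geq1$ and any $n_0$,
\[
\sum_{d\mid n,\ n\equiv n_0\ (M)}V(n/X)\rho_h(n)\ll X^\epsilon\big(X^{1/2}+\gcd(h,d)^{1/4}X^{3/4}d^{-1/2}\big).
\]
The constant depends only on $f$, $M$, $\epsilon$ and the $C^2$ norm of $V$. Here $M$ may be any positive integer.
\end{lemma}

\begin{proof}
We may assume that $d\leq2X$. To a root $\nu$ modulo $n$ attach the binary quadratic form $[A,B,C]=[a_2n,\,2a_2\nu+a_1,\,f(\nu)/n]$. Then $\nu/n=(B-a_1)/(2A)$. Let $\mathcal Q$ be the set of integral forms of discriminant $\Delta$ with
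\[
a_2d\mid A,\qquad A\equiv a_2n_0\ (\mathrm{mod}\ a_2M),\qquad B\equiv a_1\ (\mathrm{mod}\ 2a_2).
\]
Write $N_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $\Gamma_\infty=\{N_t:t\in\ZZ\}$. The pairs $(n,\nu\bmod n)$ in the sum correspond to the $\Gamma_\infty$-orbits of forms in $\mathcal Q$ with $A>0$. Put $q=a_2dM$. The set $\mathcal Q$ is invariant under the group $\Gamma$ of matrices in $\SL_2(\ZZ)$ whose lower left entry is divisible by $q$ and whose upper left entry is $1$ modulo $M$.

\emph{Reduction to Poincar\'e series.} Fix a representative $Q$ of one of the finitely many $\SL_2(\ZZ)$-classes of forms of discriminant $\Delta$ that take positive values. We need a smooth function $\chi$ on $\{v\in\RR^2:Q(v)>0\}$, homogeneous of degree zero, whose translates under the automorphs of $Q$ sum to one. We also require $Q(v)\asymp|v|^2$ on its support. If $\Delta<0$, a constant will do. If $\Delta>0$, then $Q=\ell_1\ell_2$ with real linear forms $\ell_i$, and the automorphs translate $\log|\ell_1/\ell_2|$ by the multiples of a fixed non-zero number. We take $\chi$ to be half of a compactly supported partition of unity in this variable.

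For $g\in G=\SL_2(\RR)$, write $Q\circ g=[A,B,C]$ and define
\[
\phi(g)=\chi(ge_1)\,V\Big(\frac A{a_2X}\Big)\,e\Big(\frac{h(B-a_1)}{2A}\Big),
\]
where $e_1=(1,0)^{\mathsf T}$. The class of $Q$ contributes the sum of $\phi(g)$ over those $g\in\SL_2(\ZZ)/\Gamma_\infty$ with $Q\circ g\in\mathcal Q$. For such $g$, the column $ge_1$ is one of the $O(\tau(d))$ zeros of $Q$ in $\mathbb P^1(\ZZ/a_2d\ZZ)$. Since $[\Gamma_0(a_2d):\Gamma]\ll1$, these $g$ make up $O(\tau(d))$ cosets $\sigma\Gamma$. It is thus enough to bound
\[
\mathcal P_\phi(g)=\sum_{\gamma\in\Gamma/\Gamma_\infty}\phi(g\gamma)
\]
at points $g=\sigma\in\SL_2(\ZZ)$.

Let $\psi$ be $\phi$, or a derivative of $\phi$ of order at most two with respect to left translation. Then $\psi(gN_t)=e(ht)\psi(g)$, and $\psi$ is supported where $|ge_1|\asymp X^{1/2}$. Moreover $\psi\ll1$. To see this, use $N_t$ to make the columns of $g$ orthogonal. Then $B$ and its derivatives are $O(1)$, while $A\asymp X\geq|h|$.

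A fixed small neighbourhood $U$ of the identity embeds in $G/\Gamma$ by $u\mapsto u\sigma\Gamma$, because $\sigma\Gamma\sigma^{-1}\subseteq\SL_2(\ZZ)$. Sobolev's inequality on the three-dimensional set $U$ therefore gives
\[
|\mathcal P_\phi(\sigma)|\ll\max_\psi\|\mathcal P_\psi\|_{L^2(G/\Gamma)}.
\]

\emph{The $L^2$ norm.} Write $g=g_vN_t$, where $g_v$ has first column $v$ and orthogonal columns. Haar measure is $dv\,dt$. Unfolding gives
\[
\|\mathcal P_\psi\|^2=\sum_{\gamma\in\Gamma/\Gamma_\infty}\int_{G/\Gamma_\infty}\overline{\psi(g)}\,\psi(g\gamma)\,dg.
\]
The terms $\gamma=\pm1$ contribute $O(X)$. If $\gamma$ has first column $(\alpha,c)^{\mathsf T}$ with $c\neq0$, then
\[
\gamma=N_{\alpha/c}\,w_c\,N_{\bar\alpha/c},\qquad w_c=\begin{pmatrix}0&-1/c\\c&0\end{pmatrix},
\]
where $\alpha\bar\alpha\equiv1\pmod c$. Summing over $\alpha$ unfolds the integral to $G$, so a given $c$ contributes
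\[
\sum_{\substack{\alpha\bmod c,\ \gcd(\alpha,c)=1\\\alpha\equiv1\ (M)}}e\Big(\frac{h(\alpha+\bar\alpha)}c\Big)\int_G\overline{\psi(g)}\,\psi(gw_c)\,dg.
\]
Detect the congruence on $\alpha$ by additive characters, noting that $M\mid c$. By (W1), the sum is at most $\tau(|c|)\gcd(h,c)^{1/2}|c|^{1/2}$.

Since $|gw_ce_1|^2=c^2(t^2|v|^2+|v|^{-2})$, the integrand vanishes unless $|c|\ll X$ and $|t|\ll1/|c|$. So the integral is $O(X/|c|)$. Summing over the multiples $c$ of $q$ gives
\[
\|\mathcal P_\psi\|^2\ll X+X^{3/2+\epsilon}\gcd(h,q)^{1/2}/q,
\]
and the lemma follows.
\end{proof}

Fix $h\neq0$, a Dirichlet character $\chi$ modulo $M$, and $0<\eps<1/20$. Put
\[
c_n=\chi(n)V(n/X)\rho_h(n),\qquad w=e^{\sqrt{\log X}},\qquad z=X^{1/3-\eps},\qquad y=X^{1/2-\eps}.
\]
We shall show that, for $X$ large in terms of $\eps$,
\begin{equation}\label{eq:weyl}
\sum_pc_p\ll\eps X/\log X,
\end{equation}
with an implied constant independent of $\eps$.

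\subsubsection*{Linear and bilinear sums}
Lemma~\ref{lem:linear} gives at once
\begin{equation}\label{eq:I}
\sum_{d\leq X^{1/2-\eps/2}}\Big|\sum_{d\mid n}c_n\Big|\ll X^{1-\eps/5}.
\end{equation}
We claim also that, for $w\leq N\leq z$ and bounded coefficients $\alpha_p,\beta_m$,
\begin{equation}\label{eq:II}
\Big|\sum_{N\leq p<2N}\ \sum_{m:\ p\nmid m}\alpha_p\beta_mc_{pm}\Big|^2\ll X^2\Big(\frac{(\log X)^2}N+X^{-\eps/2}\Big).
\end{equation}
Absorb $\chi$ into the coefficients. Group the roots modulo $pm$ by their reductions $\mu$ modulo $m$, and apply the Cauchy--Schwarz inequality to the $O((X/N)\log X)$ pairs $(m,\mu)$. On opening the square, the diagonal $p_1=p_2$ contributes $O(X\log X)$. For $p_1\neq p_2$, the Chinese Remainder Theorem turns the sum over $(m,\mu)$ into
\[
\sum_{\gcd(m,p_1p_2)=1}V(p_1m/X)\,V(p_2m/X)\,\rho_{h(p_2-p_1)}(p_1p_2m).
\]
Dropping the coprimality condition costs $O(XN^{-2}\log X)$. Now apply Lemma~\ref{lem:linear} with $d=p_1p_2$, with $M=1$, and with $p_2X$ in place of $X$. The frequency is prime to $d$, so the sum is $\ll X^{o(1)}(X/N)(N^3/X)^{1/4}$. Since $N^3/X\leq X^{-3\eps}$, summing over $p_1$ and $p_2$ gives~\eqref{eq:II}.

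\subsubsection*{The sieve}
For $n\leq2X$, let $g(n)=0$ if $n$ has a prime factor below $w$. Otherwise let
\[
g(n)=1-\#\{p\mid n:z\leq p\leq y\}.
\]
Then $|g(n)|\leq2$.

First we estimate $\sum c_ng(n)$. Detect the absence of prime factors below $w$ by a sum of M\"obius values over divisors $d$ of $n$ composed of such primes. The terms with $d\leq X^{\eps/2}$ are bounded by~\eqref{eq:I}. By Rankin's trick, the others contribute
\[
\ll X\log X\cdot X^{-\eps/(2\log w)}\prod_{p<w}\Big(1+\frac{2e}p\Big).
\]
Hence $\sum c_ng(n)\ll X/(\log X)^2$.

Next consider the part of this sum in which $n$ has a prime factor in $[w,z)$. Let $\omega(m)$ count the distinct prime factors of $m$ in that range. For $p$ in the range, $g(pm)=g(m)$. So by Ramar\'e's identity this part equals
\[
\sum_{w\leq p<z}\ \sum_{m:\ p\nmid m}\frac{g(m)}{1+\omega(m)}\,c_{pm}+O\Big(\frac{X\log X}w\Big),
\]
where the error comes from those $n$ divisible by $p^2$ for some $p\geq w$. By~\eqref{eq:II} and dyadic subdivision, this is also $O(X/(\log X)^2)$.

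What remains is the sum over those $n\in[X,2X]$ with no prime factor below $z$. Such $n$ have at most three prime factors, so $c_n\ll1$. Primes have $g(n)=1$. A product of two primes has $g(n)=0$ unless the smaller lies in $(y,\sqrt{2X}]$. In a product of three primes, the two smallest lie in $[z,\sqrt{2X/z}]$. By the estimates of Mertens and Chebyshev, these two kinds of composite numbers are $O(\eps X/\log X)$ in number. This proves~\eqref{eq:weyl}.

\subsubsection*{Conclusion}
Choose $V$ with $0\leq V\leq1$, supported in $(1,1+\xi)$, such that $\int V\geq3\xi/4$. Choose a real trigonometric polynomial that lies below the indicator function of $I$ on $[0,1)$ and has mean at least $3|I|/4$. Sum this polynomial over the fractions $\nu/p$ with $p\equiv a\pmod M$, with weight $V(p/P)$.

For large $p$ in the progression, $\rho_0(p)=2$. So by the prime number theorem the constant term contributes at least
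\[
\big(\tfrac98+o(1)\big)\frac{\xi|I|P}{\varphi(M)\log P}.
\]
By~\eqref{eq:weyl} and orthogonality of characters, the finitely many other terms contribute $O(\eps P/\log P)$. Taking $\eps$ small enough, and then $P$ large, proves Proposition~\ref{prop:one}. \qed

\end{document}
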